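\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\db}{\bar\partial}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Conditional measures of Ginibre point processes\\ in higher Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the Gibbs property of the determinantal point process of $q$ filled Landau levels and of its analogues for non-constant magnetic fields. Given the configuration outside a bounded open set, the particles inside form a multiple orthogonal polynomial ensemble with $q$ weights. For a constant field, this ensemble is computed as the limit of a non-commutative Blaschke--Potapov product over the outside particles. The process is the only one of its intensity with conditional measures of this kind. The starting point is a determinantal formula for the conditional measures of general determinantal processes with smooth Hermitian kernels, rigid or not, in any dimension.
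\end{abstract}

\section{Introduction}

\subsection{Outline of the main results}

A function on $\C$ is called $q$-analytic if it has the form $f_0+\bar zf_1+\dots+\bar z^{q-1}f_{q-1}$ with $f_j$ holomorphic. The $q$-analytic functions that are square integrable for $d\mu=e^{-2\phi}d\lambda$, where $\lambda$ is the Lebesgue measure, induce a determinantal point process. For $\phi=|z|^2/2$ this is the polyanalytic Ginibre process, which describes free fermions filling the lowest $q$ Landau levels (see Haimi and Hedenmalm \cite{HH}, Shirai \cite{Sh}).

For $q=1$, Bufetov and Qiu \cite{BQ} proved that the conditional measure in a bounded set $B$, given the configuration $Y$ outside $B$, is an orthogonal polynomial ensemble. In the radial case its weight is the principal value product $\prod_{y\in Y}|1-z/y|^2$. Their work builds on the rigidity theorem of Ghosh and Peres \cite{GP} and extends the computation of Palm measures by Osada and Shirai \cite{OS}. Bufetov \cite{Buf,BufB} treated integrable kernels on the line and the Bergman kernel. In all these cases, subspaces of functions vanishing at different points differ by multiplication by a function, so that the outside particles act through a multiplicative functional. This mechanism is not available for $q\ge2$, because a $q$-analytic function vanishing at $y$ need not be divisible by $z-y$.

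In Theorem \ref{thm-poly} we show that for every $q$, and for the same class of $\phi$ as in \cite{BQ}, the conditional measure is a multiple orthogonal polynomial ensemble (cf.\ Kuijlaars \cite{Ku} for such ensembles on the line):
\begin{equation}\label{mope}
Z^{-1}\Big|\det\big[z_i^k\,w_j(z_i)\big]_{1\le i\le n;\ 1\le j\le q,\ 0\le k<n_j}\Big|^2\prod_{i=1}^n d\mu(z_i).
\end{equation}
Here $n=n_1+\dots+n_q$, the degrees $n_j$ differ by at most one, and both $n$ and the $q$-analytic weights $w_j$ are functions of $Y$. For $\phi=|z|^2/2$, Theorem \ref{thm-gauss} expresses \eqref{mope} through an ordered product of $q\times q$ matrices, one for each particle of $Y$. The scalar product of \cite{BQ} reappears as the squared modulus of the determinant of the weights. Theorem \ref{thm-unique} is a converse: the form of the conditional measures and the intensity determine the process.

In place of multiplicative functionals we use Lagrange interpolation. To each particle we attach the function that equals $1$ at this particle, vanishes at the other particles of a large disc, and has the least norm outside the disc. These functions converge as the disc grows. The limits describe the conditional measures in all bounded open sets at once, and no algebraic property of the kernel is needed (Theorem \ref{thm-general}). The martingale used here is that of the conditional kernels, due to Lyons \cite{Ly03} for discrete processes and to Bufetov, Qiu and Shamov \cite{BQS} in general; we evaluate it at points \emph{inside} the observed region. It is proved in \cite{BQS} that conditional measures are determinantal, with a kernel obtained by a separate limit for each $B$. For kernels of norm less than one, the Gibbs property was studied by Georgii and Yoo \cite{GY}.

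Theorem \ref{thm-poly} then follows from a vector version of the division property of \cite{Buf,BR}. The main step in the proof of Theorem \ref{thm-gauss} is the replacement of the norm outside the disc by a Hardy norm on a circle. One of the two inequalities between these norms is elementary. We obtain the other one, in probability and for the values at the origin, by comparing two determinants (Lemma \ref{lem-compare}).

The explicit product is proved here only for the Gaussian weight. Theorem \ref{thm-general} applies to Fock spaces in several variables, but we do not decide whether those processes are rigid.

\subsection{Formulation of the main results}

Let $\mu$ be a measure on $\R^d$ with a positive continuous density. Let $D_R$ be the open ball of radius $R$ centred at $0$ and $\chi_R$ its indicator. The radius $R$ always ranges over $\N$. Let $K$ be a smooth Hermitian kernel on $\R^d$ such that, as an operator on $L^2(\mu)$,
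\begin{equation}\label{assume}
0\le K\le 1\quad\text{and}\quad\|\chi_RK\chi_R\|<1\ \text{ for all }R.
\end{equation}
For an orthogonal projection, the second condition means that its range contains no non-zero compactly supported function. We write $\PP=\PP_K$ for the determinantal process, $X$ for a configuration, and $\F_W$ for the $\sigma$-algebra generated by $X\cap W$. We abbreviate $\F_{D_R}$ to $\F_R$. The process is \emph{rigid} if, for every bounded Borel set $B$, the number of particles in $B$ coincides almost surely with an $\F_{B^c}$-measurable function.

Let $H$ be the Hilbert space of smooth functions with reproducing kernel $K$. By \eqref{assume}, the formula
\[
\|f\|_R^2=\|f\|_H^2-\int_{D_R}|f|^2d\mu
\]
defines an equivalent Hilbert norm on $H$. If $K$ is a projection, this is the norm of $L^2(D_R^c,\mu)$. For a configuration $Y$, let $H_R(Y)$ be the space of $f\in H$ vanishing on $Y\cap D_R$, endowed with $\|\cdot\|_R$, and let $K_R^Y$ be its reproducing kernel. For $x\in X\cap D_R$ set
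\[
\ell_{x,R}(z)=\frac{K_R^{X\setminus x}(z,x)}{K_R^{X\setminus x}(x,x)}.
\]
This is the element of $H_R(X\setminus x)$ of least norm that equals $1$ at $x$.

\begin{proposition}\label{prop-limits}
For $\PP$-almost every $X$ and all $x,y\in X$, the limits
\[
M(z,w)=\lim_{R\to\infty}K_R^X(z,w),\qquad \ell_x(z)=\lim_{R\to\infty}\ell_{x,R}(z),\qquad \Gamma(x,y)=\lim_{R\to\infty}\langle\ell_{y,R},\ell_{x,R}\rangle_R
\]
exist, the first two locally uniformly.
\end{proposition}

\begin{theorem}\label{thm-general}
Let $B$ be a bounded open set and write $X\cap B=\{x_1,\dots,x_n\}$. For $\PP$-almost every $X$, the conditional measure in $B$ given $X\setminus B$ equals $Z^{-1}\sum_{m\ge0}\frac1{m!}J_m\,\mu^{\otimes m}$, where $Z\in(0,\infty)$ is the normalization constant and
\begin{equation}\label{block}
J_m(z_1,\dots,z_m)=\det\begin{pmatrix}M(z_i,z_j)&\ell_{x_b}(z_i)\\[2pt]-\overline{\ell_{x_a}(z_j)}&\Gamma(x_a,x_b)\end{pmatrix}_{1\le i,j\le m;\ 1\le a,b\le n}.
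\end{equation}
The process is rigid if and only if $M=0$ and $\Gamma=0$ almost surely.
\end{theorem}

For a configuration $Y$, let $\V(Y)$ be the space of all locally uniform limits of sequences $f_R\in H_R(Y)$ with $\sup_R\|f_R\|_R<\infty$.

\begin{corollary}\label{cor-rigid}
Assume that $\PP$ is rigid. Almost surely, for every finite set $A\subset X$, the functions $\ell_x$, $x\in A$, form a basis of $\V(X\setminus A)$. The conditional measure in a bounded open set $B$ is proportional to
\[
\big|\det[f_a(z_i)]_{a,i=1}^n\big|^2\prod_{i=1}^nd\mu(z_i),
\]
where $f_1,\dots,f_n$ is any basis of $\V(X\setminus B)$.
\end{corollary}

We now turn to the plane. Fix $q\in\N$ and a real $C^2$-function $\phi$ on $\C$ with
\begin{equation}\label{subh}
0<m_0\le\Delta\phi\le m_1<\infty .
\end{equation}
Let $d\mu=e^{-2\phi}d\lambda$, and let $H$ be the space of $q$-analytic functions in $L^2(\mu)$. Its reproducing kernel $K$ is smooth and satisfies \eqref{assume}, see Subsection \ref{sub-rigid}. We denote the process by $\PP_{q,\phi}$. To $f=\sum_{j<q}\bar z^jf_j$ we assign the holomorphic column vector $\mathbf f=(f_0,\dots,f_{q-1})^T$, so that
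\[
f(z)=e(z)\mathbf f(z),\qquad e(z)=(1,\bar z,\dots,\bar z^{q-1}).
\]

\begin{theorem}\label{thm-poly}
The process $\PP_{q,\phi}$ is rigid. Almost surely, the following holds for every finite set $A\subset X$. Let $n_1\ge\dots\ge n_q$ be the integers with sum $n=|A|$ and $n_1-n_q\le1$. There are $q$-analytic functions $w_j$ on $\C$, $1\le j\le\min(n,q)$, such that the vectors $\mathbf w_j(0)$ are linearly independent and the functions
\[
z^kw_j(z),\qquad 0\le k<n_j,
\]
form a basis of $\V(X\setminus A)$. In particular, the conditional measure in any bounded open set has the form \eqref{mope}.
\end{theorem}

The density in \eqref{mope} is real-analytic and hence positive almost everywhere. Consequently, $\PP_{q,\phi}$ is quasi-invariant under compactly supported diffeomorphisms of the plane.

Let now $\phi=|z|^2/2$, and put $\rho=R+1$. Let $U(z)$ be the upper triangular matrix with entries $U_{kj}=\frac{j!}{(j-k)!}\bar z^{j-k}$, $0\le k\le j<q$, so that $U\mathbf f=(\db^kf)_{k<q}$. By the matrix Fej\'er--Riesz theorem \cite{RR}, there is a matrix polynomial $Q_R$, invertible for $|z|\le\rho$, such that $U^*U=Q_R^*Q_R$ on $|z|=\rho$. The polynomial $\det Q_R$ has no zeros in the disc and has modulus $\prod_{k<q}k!$ on the circle. It is therefore constant.

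For a configuration $Y$ with $Y\cap D_R=\{y_1,\dots,y_s\}$, set $A_0=Q_R^{-1}$ and
\begin{equation}\label{BP}
A_i(z)=A_{i-1}(z)\Big(1-\pi_i+\frac{\rho(z-y_i)}{\rho^2-\bar y_iz}\,\pi_i\Big),\qquad i=1,\dots,s,
\end{equation}
where $\pi_i$ is the orthogonal projection in $\C^q$ onto the non-zero vector $(e(y_i)A_{i-1}(y_i))^*$. These are the Blaschke--Potapov factors of \cite{Po}. Put
\begin{equation}\label{szego}
\mathbf S_R^Y(z,w)=\frac{e^{\rho^2}}{2\pi\rho}\cdot\frac{A_s(z)A_s(w)^*}{1-z\bar w/\rho^2},\qquad S_R^Y(z,w)=e(z)\,\mathbf S_R^Y(z,w)\,e(w)^*.
\end{equation}
We shall see that these kernels do not depend on the order of the points $y_i$.

\begin{theorem}\label{thm-gauss}
Let $\phi=|z|^2/2$, let $B$ be a bounded open set, and let $Y=X\setminus B$, $n=|X\cap B|$.
\begin{itemize}
\item[(i)] The density with respect to $\mu^{\otimes n}$ of the conditional measure in $B$ is
\[
\lim_{R\to\infty}\frac{\det[S_R^Y(z_i,z_j)]_{i,j=1}^n}{\int_{B^n}\det[S_R^Y(u_i,u_j)]_{i,j=1}^n\,d\mu^{\otimes n}(u)}.
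\]
The convergence is uniform on $B^n$, in probability.
\item[(ii)] On the event $n\ge q$, the matrix of weights $W=(\mathbf w_1,\dots,\mathbf w_q)$ satisfies, for each $z\in\C$,
\[
\Big|\frac{\det W(z)}{\det W(0)}\Big|^2=\lim_{R\to\infty}\prod_{y\in Y\cap D_R}\Big|1-\frac zy\Big|^2\qquad\text{in probability.}
\]
\end{itemize}
\end{theorem}

For $q=1$, item (ii) is the formula of \cite{BQ} for the Ginibre process. In our last statement, $\phi$ is again any function satisfying \eqref{subh}.

\begin{theorem}\label{thm-unique}
Let $\QQ$ be a point process on $\C$. Assume that for every $r\in\N$ its conditional measure in $D_r$ is almost surely the determinantal process of some finite-dimensional space of $q$-analytic functions in $L^2(D_r,\mu)$. Then the intensity measure of $\QQ$ is at most $K(z,z)d\mu(z)$, and equality holds only for $\QQ=\PP_{q,\phi}$.
\end{theorem}

In particular, the polyanalytic Ginibre process is the only process of intensity $q/\pi$ with conditional measures of the form \eqref{mope}. No assumption of stationarity or of finite energy is made. For $q=1$, compare the uniqueness results of Boursier and Lebl\'e \cite{BL} for the Coulomb gas.

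\section{Limits of Lagrange interpolation functions}

\subsection{Likelihood ratios}

Let $\Lambda=(\Lambda_1,\dots,\Lambda_m)$ be bounded functionals on a Hilbert space with reproducing kernel $L$ and orthonormal basis $(g_k)$. We write $L[\Lambda]$ for the matrix with entries $\sum_k\Lambda_i(g_k)\overline{\Lambda_j(g_k)}$. A finite set of points stands for the family of evaluations at these points. If $L^\Lambda$ is the kernel of the subspace on which $\Lambda$ vanishes, the Schur complement formula gives
\begin{equation}\label{schur}
\det L[\Lambda,\Lambda']=\det L[\Lambda]\cdot\det L^\Lambda[\Lambda'].
\end{equation}

Write $\|f\|_R^2=\langle T_Rf,f\rangle_H$ and $L_R=K_R^{\varnothing}$. Then $\det T_R=\det(1-\chi_RK\chi_R)$, and the restriction of $L_R$ to $D_R$ is the kernel of $\chi_RK\chi_R(1-\chi_RK\chi_R)^{-1}$. The standard formula for Janossy densities \cite{ST} thus says that $X\cap D_R$ has density
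\begin{equation}\label{janossy}
\det T_R\cdot\det L_R[X\cap D_R]
\end{equation}
with respect to $\sum_m\mu^{\otimes m}/m!$.

\begin{lemma}\label{lem-ratio}
Let $\Lambda$ be a linearly independent finite family of bounded functionals on $H$. On $\F_R$, the measure $\PP_{K^\Lambda}$ is absolutely continuous with respect to $\PP_K$, with density
\[
\det K_R^X[\Lambda]\,/\det K[\Lambda].
\]
\end{lemma}

\begin{proof}
Apply \eqref{janossy} to the subspace on which $\Lambda$ vanishes. By Jacobi's formula for complementary minors, the compression of $T_R$ to this subspace has determinant $\det T_R\cdot\det L_R[\Lambda]/\det K[\Lambda]$. Using \eqref{schur} twice, we get
\[
\det L_R[\Lambda]\cdot\det L_R^\Lambda[X\cap D_R]=\det L_R[X\cap D_R]\cdot\det K_R^X[\Lambda],
\]
and the lemma follows.
\end{proof}

In particular, for a single bounded functional $\Lambda$, the sequence $K_R^X[\Lambda]$ is a non-negative $\PP$-martingale with mean $K[\Lambda]$. By polarization, $K_R^X(z,w)$ is a linear combination of four such martingales.

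By the Shirai--Takahashi theorem \cite{ST}, the reduced Palm measure $\PP^A$ at a finite set $A$ is $\PP_{K^A}$. By Campbell's formula, a property of $(A,Y)$ that holds for $\PP^A$-almost every $Y$ whenever $\det K[A]>0$ also holds, $\PP$-almost surely, for all pairs $(A,X\setminus A)$ with $A\subset X$ finite.

\subsection{Proof of Proposition \ref{prop-limits}}

The martingale $K_R^X(z,w)$ converges almost surely for each pair $(z,w)$. Fix $r$ and an integer $s>d/2+1$. The quantity
\[
\sum_{|\alpha|\le s}\int_{D_r}K_R^X[\partial^\alpha\delta_z]\,dz
\]
is a non-negative martingale and hence is almost surely bounded in $R$. It equals the sum of the squared $W^{s,2}(D_r)$-norms of an orthonormal basis of $H_R(X)$. By the Sobolev embedding, the kernels $K_R^X$ are equicontinuous on $D_r\times D_r$. They converge on a countable dense set, and therefore uniformly.

Next, let $K(x,x)>0$ and let $Y$ have law $\PP^x$. By Lemma \ref{lem-ratio}, this law has density $K_R^Y(x,x)/K(x,x)$ on $\F_R$. Since $K_R^Y(z,x)$ vanishes whenever $K_R^Y(x,x)$ does, the ratio $\ell_{x,R}=K_R^Y(\cdot,x)/K_R^Y(x,x)$ is a $\PP^x$-martingale. We have $\|\ell_{x,R}\|_R^2=1/K_R^Y(x,x)$, whence
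\[
\E_{\PP^x}|\partial^\alpha\ell_{x,R}(z)|^2\le\E_{\PP^x}\frac{K_R^Y[\partial^\alpha\delta_z]}{K_R^Y(x,x)}\le\frac{K[\partial^\alpha\delta_z]}{K(x,x)}.
\]
Thus $\ell_{x,R}$ is an $L^2$-bounded martingale with values in the Hilbert space $W^{s,2}(D_r)$, and it converges almost surely. Moreover, $1/K_R^Y(x,x)$ is a non-negative $\PP^x$-supermartingale, so that $\Gamma(x,x)$ exists.

Finally, let $A=\{x_1,\dots,x_n\}\subset X\cap D_R$ and $Y=X\setminus A$. The functions $\ell_{x_a,R}$ form a basis of $H_R(Y)\ominus H_R(X)$, dual to the evaluations at the points of $A$. With $G_R=K_R^Y[A]$, we therefore have
\begin{equation}\label{split}
K_R^Y(z,w)=K_R^X(z,w)+\sum_{a,b}\ell_{x_a,R}(z)\,(G_R)_{ab}\,\overline{\ell_{x_b,R}(w)},\qquad (G_R^{-1})_{ab}=\langle\ell_{x_b,R},\ell_{x_a,R}\rangle_R.
\end{equation}
For $n=2$, the off-diagonal entry of $G_R^{-1}$ is $-K_R^Y(x_1,x_2)/\det G_R$. The density of $\PP^A$ on $\F_R$ is proportional to $\det G_R$. Hence this entry is a linear combination of four non-negative $\PP^A$-supermartingales, and it converges. Campbell's formula completes the proof.\qed

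\subsection{Proof of Theorem \ref{thm-general} and Corollary \ref{cor-rigid}}

Let $B\subset D_R$, $A=X\cap B$ and $Y=X\setminus B$. By \eqref{janossy} and \eqref{schur}, the conditional density of a configuration $\{z_1,\dots,z_m\}$ in $B$, given $\F_{D_R\setminus B}$, is proportional to $\det[K_R^Y(z_i,z_j)]$. By \eqref{split} and the Schur complement formula,
\begin{equation}\label{blockR}
\frac{\det[K_R^Y(z_i,z_j)]}{\det G_R}=\det\begin{pmatrix}K_R^X(z_i,z_j)&\ell_{x_b,R}(z_i)\\[2pt]-\overline{\ell_{x_a,R}(z_j)}&G_R^{-1}\end{pmatrix}.
\end{equation}
By Proposition \ref{prop-limits}, the right-hand side converges to $J_m$ uniformly on $B^m$. By Hadamard's inequality it is at most $(C\sqrt{m+n})^{m+n}$, where $C$ depends only on $X$ and $B$. This bound is summable against $\mu(B)^m/m!$, so the normalization constants converge to a finite limit $Z$. The limit is positive, because $J_n$ is continuous and $J_n(x_1,\dots,x_n)=1$.

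The conditional measures given $\F_{D_R\setminus B}$ therefore converge in total variation to the measure in the statement. By L\'evy's martingale convergence theorem, the limit is the conditional measure given $\F_{B^c}$.

If $M=0$ and $\Gamma=0$, then $J_m=0$ for $m\ne n$. The number of particles in any ball is then determined by the configuration outside it, and $\PP$ is rigid.

Conversely, let $\PP$ be rigid, so that $|X\cap D_r|=\nu(X\setminus D_r)$ almost surely for some function $\nu$. By Campbell's formula, for almost every $x\in D_r$ with $K(x,x)>0$ we have $|Y\cap D_r|=\nu(Y\setminus D_r)-1$ for $\PP^x$-almost every $Y$. Hence $\PP^x$ and $\PP$ are mutually singular. Their likelihood ratio on $\F_R$ then tends to $0$ under $\PP$ and to $\infty$ under $\PP^x$. By Lemma \ref{lem-ratio}, the first statement gives $M(x,x)=0$ for almost every $x$, and the second gives $\Gamma(x,x)=0$ for all $x\in X$. Both kernels are positive semi-definite and $M$ is continuous, so $M=0$ and $\Gamma=0$. Theorem \ref{thm-general} is proved.

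We turn to the corollary. For $x\in A$, the functions $\ell_x$ belong to $\V(X\setminus A)$, and they are independent since $\ell_x(y)=\delta_{xy}$ for $y\in X$. Let $f_R\in H_R(X\setminus A)$ have bounded norms and converge to $f$. Then $f_R-\sum_{x\in A}f_R(x)\ell_{x,R}$ lies in $H_R(X)$ and has bounded norm. It tends to zero pointwise because $K_R^X\to0$. Thus $f=\sum_{x\in A}f(x)\ell_x$. Finally, for $M=0$ and $\Gamma=0$ formula \eqref{block} reads $J_n=|\det[\ell_{x_a}(z_i)]|^2$.\qed

\medskip
It follows from the corollary that, for finite sets $A\subset A'\subset X$,
\begin{equation}\label{nested}
\V(X\setminus A)=\{f\in\V(X\setminus A'):\ f=0\text{ on }A'\setminus A\}.
\end{equation}

\section{Polyanalytic Fock spaces}

This section contains the proofs of Theorems \ref{thm-poly} and \ref{thm-unique}.

\subsection{Rigidity}\label{sub-rigid}

The $q$-analytic functions are the solutions of the elliptic equation $\db^qf=0$. They are real-analytic. On compact sets, all derivatives of $f$, and hence the components of $\mathbf f$, are controlled by the $L^2$-norm of $f$ on a neighbourhood. It follows that $H$ is closed, that $K$ is smooth, and that \eqref{assume} holds.

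By \eqref{subh}, on any unit disc we have $\phi=\operatorname{Re}h+O(1)$ with $h$ holomorphic and a uniform error term. The function $fe^{-h}$ is $q$-analytic and $\db^k(fe^{-h})=e^{-h}\db^kf$. We obtain, uniformly in $a\in\C$,
\begin{equation}\label{local}
\sum_{k<q}|\db^kf(a)|^2e^{-2\phi(a)}\le C\int_{|z-a|<1}|f|^2d\mu.
\end{equation}

By H\"ormander's theorem \cite{Ho}, for $g\in L^2(\mu)$ the equation $\db u=g$ has a solution with $\|u\|^2\le(2/m_0)\|g\|^2$. Applying this $q$ times, we get $\operatorname{dist}(v,H)\le C\|\db^qv\|$ for smooth compactly supported $v$. Let $\psi$ be real, smooth and compactly supported, and let $(g_i)$ be an orthonormal basis of $H$. By \eqref{local}, the sums $\sum_i|\db^kg_i|^2e^{-2\phi}$ are bounded. Since $\db^qg_i=0$, the Leibniz rule gives
\[
\Var\sum_{x\in X}\psi(x)=\sum_i\operatorname{dist}(\psi g_i,H)^2\le C\sum_{j=1}^q\int_\C|\db^j\psi|^2d\lambda.
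\]
Take $\psi(z)=\eta(t^{-1}\log|z|)$, where $\eta$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The right-hand side is $O(1/t)$ as $t\to\infty$. Thus there are linear statistics of arbitrarily small variance whose test function equals $1$ on a given bounded set. By the criterion of Ghosh and Peres \cite{GP}, $\PP_{q,\phi}$ is rigid.

\subsection{Comparison with Bergman spaces and proof of Theorem \ref{thm-unique}}

We use the monotonicity theorem of Lyons and Goldman \cite{Go,LyICM}: if $K_1\le K_2$ are locally trace class positive contractions, then $\PP_{K_1}$ is stochastically dominated by $\PP_{K_2}$. If one process is dominated by another, then by monotone coupling their total variation distance on a bounded set is at most the difference of the expected numbers of particles in this set.

Let $\mathcal B_r$ be the reproducing kernel of the space of all $q$-analytic functions in $L^2(D_r,\mu)$. Then $\chi_rK\chi_r\le\mathcal B_r$, and $\mathcal B_r(z,z)$ decreases in $r$. The extremal functions for $\mathcal B_r(z,z)$ have a locally uniformly convergent subsequence, whose limit lies in the unit ball of $H$. Hence $\mathcal B_r(z,z)\to K(z,z)$, and for every $s$
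\begin{equation}\label{bergman}
\lim_{r\to\infty}\int_{D_s}\big(\mathcal B_r(z,z)-K(z,z)\big)d\mu(z)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
The restriction of $\QQ$ to $D_r$ is a mixture of determinantal processes whose kernels are at most $\mathcal B_r$. It is therefore dominated by $\PP_{\mathcal B_r}$, and the bound on the intensity follows from \eqref{bergman}. Suppose that equality holds. On $D_s$, both $\QQ$ and $\PP_{q,\phi}$ are then at a total variation distance from $\PP_{\mathcal B_r}$ not exceeding the integral in \eqref{bergman}. Letting $r\to\infty$, we see that they agree on $D_s$.
\end{proof}

For $k\ge0$, let $\mathcal J_kf\in\C^{qk}$ be the family of the Taylor coefficients of $\mathbf f$ at $0$ of order less than $k$.

\begin{lemma}\label{lem-jets}
Almost surely, for every finite set $A\subset X$ and every $k$, the kernel of $\mathcal J_k$ in $\V(X\setminus A)$ has dimension $\max(0,|A|-qk)$.
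\end{lemma}

\begin{proof}
H\"ormander's theorem provides an entire function $g$ with $g(0)\ne0$ and $\int|g|^2e^{m_0|z|^2/4}d\mu<\infty$. The functions $\bar z^jz^ig$, $j<q$, belong to $H$. Hence $\mathcal J_k$ maps $H$ onto $\C^{qk}$, that is, $K[\mathcal J_k]>0$.

Let $N_r$ be the reproducing kernel of $V_r=\V(X\setminus D_r)$ in the norm of $L^2(D_r,\mu)$. By Corollary \ref{cor-rigid}, it is the correlation kernel of the conditional measure in $D_r$. Thus $\E N_r(z,z)=K(z,z)$ almost everywhere in $D_r$, and \eqref{bergman} gives
\[
\E\int_{D_1}(\mathcal B_r-N_r)(z,z)\,d\mu(z)\to0.
\]
The difference $\mathcal B_r-N_r$ is itself the reproducing kernel of a space of $q$-analytic functions. By the interior estimates, $(\mathcal B_r-N_r)[\mathcal J_k]\to0$ in probability. Since $\mathcal B_r[\mathcal J_k]\ge K[\mathcal J_k]$, the matrix $N_r[\mathcal J_k]$ is invertible with probability tending to one. The spaces $V_r$ increase, so almost surely $\mathcal J_k$ is onto on $V_r$ for all large $r\in\N$.

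Let $V_{r,k}$ be the kernel of $\mathcal J_k$ in $V_r$. On a finite-dimensional space of real-analytic functions on $\C$, vanishing at almost any $m$-tuple of points imposes as many independent conditions as the smaller of $m$ and the dimension. The space $V_{r,k}$ is determined by $X\setminus D_r$, and the conditional law of $X\cap D_r$ is absolutely continuous. Therefore, almost surely, every subset of $X\cap D_r$ has this property for $V_{r,k}$, for all $r$ and $k$.

Given $A$ and $k$, choose $r$ so large that $A\subset D_r$ and $\mathcal J_k$ is onto on $V_r$. Put $n'=|X\cap D_r|$. Then $\dim V_{r,k}=n'-qk$. By \eqref{nested}, the kernel in the statement is obtained from $V_{r,k}$ by imposing vanishing at $n'-|A|$ points of $X\cap D_r$. The lemma follows.
\end{proof}

\subsection{Division and proof of Theorem \ref{thm-poly}}

\begin{lemma}\label{lem-div}
Assume that $0\notin Y$ and that $f\mapsto\mathbf f(0)$ maps $\V(Y)$ onto $\C^q$. If $f\in\V(Y)$ and $\mathbf f(0)=0$, then $f/z\in\V(Y)$.
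\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_q\in\V(Y)$ such that the vectors $\mathbf g_j(0)$ form a basis. Let $f_R$ and $g_{j,R}$ be approximating sequences as in the definition of $\V(Y)$. There are numbers $c_{j,R}\to0$ such that $h_R=f_R-\sum_jc_{j,R}g_{j,R}$ satisfies $\mathbf h_R(0)=0$ for large $R$. The function $h_R/z$ is then $q$-analytic and belongs to $H_R(Y)$. Its norm is at most $\|h_R\|_R/R$, and it converges to $f/z$ locally uniformly.
\end{proof}

Call a sequence $w,zw,\dots,z^{k-1}w$ a \emph{chain} of length $k$. The next lemma is a special case of Kronecker's normal form of a pencil.

\begin{lemma}\label{lem-chain}
Every finite-dimensional space $V$ of $q$-analytic functions has a basis that is a union of chains, such that $V'=\{f\in V:zf\in V\}$ is spanned by the non-final elements of the chains.
\end{lemma}

\begin{proof}
We argue by induction on the dimension. Multiplication by $z$ has no eigenvectors, so $V'\ne V$ if $V\ne0$. Take such a basis for $V'$, and let $t_1,\dots,t_p$ be the final elements of its chains. If $t$ is a linear combination of the $t_i$ and $zt\in V'$, then $t\in(V')'$, which forces $t=0$. Hence $zt_1,\dots,zt_p\in V$ are independent modulo $V'$. Append them to the chains, and complete the result to a basis of $V$ by chains of length one.
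\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poly}]
Rigidity was proved in Subsection \ref{sub-rigid}. Let $V=\V(X\setminus A)$. If $n<q$, then $\mathcal J_1$ is injective on $V$ by Lemma \ref{lem-jets}, and any basis of $V$ will do.

Let $n\ge q$. By Lemma \ref{lem-jets}, $\mathcal J_1$ maps $V$ onto $\C^q$. By Lemma \ref{lem-div}, its kernel is $zV'$. Thus $V'$ has codimension $q$, and Lemma \ref{lem-chain} gives exactly $q$ chains. Let $w_j$ be their first elements and $n_j$ their lengths. The vectors $\mathbf w_j(0)$ span $\C^q$, so they form a basis. The kernel of $\mathcal J_k$ in $V$ is then spanned by the $z^iw_j$ with $k\le i<n_j$. By Lemma \ref{lem-jets},
\[
\sum_{j=1}^q\max(0,n_j-k)=\max(0,n-qk)\qquad\text{for all }k.
\]
Taking $k=\lfloor n/q\rfloor$ and $k=\lfloor n/q\rfloor+1$, we obtain $\lfloor n/q\rfloor\le n_j\le\lfloor n/q\rfloor+1$. Formula \eqref{mope} now follows from Corollary \ref{cor-rigid}.
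\end{proof}

\section{Computation of the weights in the Gaussian case}

Throughout this section $d\mu=e^{-|z|^2}d\lambda$ and $\PP=\PP_{q,\phi}$. We recall from \cite{HH} that the complex Hermite polynomials
\[
h_{jk}(z)=\sum_i(-1)^i\,i!\binom ji\binom ki\bar z^{j-i}z^{k-i},\qquad 0\le j<q,\quad k\ge0,
\]
form an orthogonal basis of $H$, with $\|h_{jk}\|^2=\pi\,j!\,k!$. The kernel is $K(z,w)=\pi^{-1}L^1_{q-1}(|z-w|^2)e^{z\bar w}$, where $L^1_{q-1}$ is the Laguerre polynomial, and the intensity with respect to $\lambda$ is $q/\pi$.

\subsection{Hardy spaces}

Recall that $\rho=R+1$. Let $\HH_R(Y)$ be the space of functions $f=e\,\mathbf f$ that vanish on $Y\cap D_R$ and whose components lie in the Hardy space $H^2(D_\rho)$. We endow it with the norm
\[
|f|_R^2=e^{-\rho^2}\int_{|z|=\rho}\sum_{k<q}|\db^kf|^2\,|dz|=e^{-\rho^2}\int_{|z|=\rho}|Q_R\mathbf f|^2\,|dz|.
\]

Suppose that $\mathbf f=A_{i-1}\mathbf h$ with $\mathbf h\in H^2(D_\rho,\C^q)$. The condition $f(y_i)=0$ reads $\pi_i\mathbf h(y_i)=0$. It holds exactly when $\mathbf h$ is divisible on the left by the $i$-th factor in \eqref{BP}, and this factor is unitary on the circle. By induction, $\mathbf h\mapsto eA_s\mathbf h$ is a constant multiple of an isometry of $H^2(D_\rho,\C^q)$ onto $\HH_R(Y)$. Consequently, $S_R^Y$ is the reproducing kernel of $\HH_R(Y)$, and $\mathbf S_R^Y$ is the kernel of the corresponding space of vectors $\mathbf f$. In particular, neither depends on the order of the points. From \eqref{BP} and \eqref{szego} we get
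\begin{equation}\label{detS}
\det\mathbf S_R^Y(z,z)=c_q\Big(\frac{e^{\rho^2}}{\rho\,(1-|z|^2/\rho^2)}\Big)^q\prod_{y\in Y\cap D_R}\Big|\frac{\rho(z-y)}{\rho^2-\bar yz}\Big|^2,
\end{equation}
where $c_q>0$ depends only on $q$.

Integrating \eqref{local} over the circle $|a|=\rho$, we see that $H_R(Y)\subset\HH_R(Y)$ and
\begin{equation}\label{easy}
|f|_R\le C_0\|f\|_R,\qquad f\in H,
\end{equation}
with $C_0$ independent of $R$. Theorem \ref{thm-gauss} will be derived from the following estimate.

\begin{proposition}\label{prop-hardy}
For every $r$, we have $\sup_{z\in D_r}S_R^X(z,z)\to0$ in probability as $R\to\infty$.
\end{proposition}

\subsection{Finite-dimensional approximations}

Let $\Lambda=\mathcal J_1$, so that $\Lambda f=\mathbf f(0)$ and $S_R^X[\Lambda]=\mathbf S_R^X(0,0)$.

\begin{lemma}\label{lem-compare}
There are random variables $\Theta_R$, bounded in $\PP$-probability as $R\to\infty$, such that
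\[
\mathbf S_R^X(0,0)\le\Theta_R\,K_R^X[\Lambda]
\]
with probability tending to one.
\end{lemma}

\begin{proof}
Take $N=4R^2$. Let $H_N$ be the span of the monomials $\bar z^jz^k$ with $j<q$, $k<N$, or equivalently of the corresponding $h_{jk}$. Let $K_N$ be its kernel and $\PP_N$ its determinantal process. The subspace of $H_{N+1}$ on which $\Lambda$ vanishes is $zH_N$; let $\PP_N'$ be its process. In this proof, constants depend only on $q$.

\medskip\noindent\textbf{Step 1. Approximation.} For $|z|\le R$ and $k\ge N$ we have
\[
\frac{|h_{jk}(z)|^2}{\|h_{jk}\|^2}\le Ck^{2q}\frac{R^{2k+2q}}{k!}\le Ck^{3q}(e/4)^k.
\]
Hence
\begin{equation}\label{approx}
0\le K(z,z)-K_N(z,z)\le Ce^{-cR^2}\qquad\text{on }D_R.
\end{equation}
By the monotonicity theorem, the total variation distance between $\PP$ and $\PP_N$ on $\F_R$ tends to zero. Our variables will be $\F_R$-measurable, so we may work under $\PP_N$.

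\medskip\noindent\textbf{Step 2. The Hardy determinant.} We have
\[
\frac q\pi\int_{D_R}\log\frac{|z|^2}{\rho^2}\,d\lambda=qR^2\Big(\log\frac{R^2}{\rho^2}-1\Big)=-q\rho^2+O(1).
\]
Together with \eqref{detS} and \eqref{approx}, this gives
\begin{equation}\label{upper}
\E_{\PP_N}\log\det\mathbf S_R^X(0,0)=-q\log R+O(1).
\end{equation}

\medskip\noindent\textbf{Step 3. A relative entropy.} We have $d\PP_N'/d\PP_N=Z_N^{-1}\prod_{x\in X}|x|^2$, where $Z_N$ is the ratio of the Gram determinants of the monomial bases of $zH_N$ and of $H_N$. The Gram determinant for $H_N$ is $\prod_{j<q,\,k<N}\pi j!k!$. The functionals $\Lambda$ are the coefficients of the monomials $\bar z^j$. By Jacobi's formula, the Gram determinant for $zH_N$ is therefore that for $H_{N+1}$ multiplied by $\det K_{N+1}[\Lambda]$. The last factor lies between the positive constants $\det K_1[\Lambda]$ and $\det K[\Lambda]$. Thus
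\[
\log Z_N=q\log N!+O(1)=q\big(N\log N-N+\tfrac12\log N\big)+O(1).
\]

Under the probability measure $|h_{jk}|^2d\mu/\|h_{jk}\|^2$, the variable $t=|z|^2$ has density proportional to $p(t)^2t^\alpha e^{-t}$. Here $\alpha=|j-k|$, and $p$ is the monic Laguerre polynomial with parameter $\alpha$ and degree $l=\min(j,k)$. Differentiate the identity
\[
\int_0^\infty p(t)^2t^\alpha e^{-t}dt=l!\int_0^\infty t^{l+\alpha}e^{-t}dt
\]
in $\alpha$. The term containing $\partial_\alpha p$ vanishes by orthogonality. The mean of $\log t$ is thus $\Psi(\max(j,k)+1)\ge\Psi(k+1)$, where $\Psi$ is the digamma function. Consequently,
\[
\E_{\PP_N}\sum_{x\in X}\log|x|^2\ge q\sum_{k=1}^N\Psi(k)=qN\big(\Psi(N+1)-1\big)\ge q(N\log N-N).
\]
We conclude that
\begin{equation}\label{entropy}
\E_{\PP_N}\log\frac{d\PP_N}{d\PP_N'}\le\frac q2\log N+O(1)=q\log R+O(1).
\end{equation}

\medskip\noindent\textbf{Step 4. Comparison.} Let $\mathbf K$ be the matrix of the functionals $\Lambda$ on the space $H_{N+1}\cap H_R(X)$ with the norm $\|\cdot\|_R$. Lemma \ref{lem-ratio}, applied to $H_{N+1}$, gives
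\[
\det\mathbf K=\det K_{N+1}[\Lambda]\cdot\frac{d\PP_N'}{d\PP_N}\Big|_{\F_R}\cdot\frac{d\PP_N}{d\PP_{N+1}}\Big|_{\F_R}\qquad\PP_N\text{-almost surely.}
\]
Relative entropy is non-negative and does not increase under restriction to $\F_R$. Hence \eqref{entropy} yields $\E_{\PP_N}\log\det\mathbf K\ge-q\log R-C$. In particular, $\mathbf K$ is almost surely invertible. The logarithmic term is the same as in \eqref{upper}, so that
\[
\E_{\PP_N}\log\det\big(\mathbf K^{-1}\mathbf S_R^X(0,0)\big)\le C.
\]
By \eqref{easy}, all $q$ eigenvalues of $\mathbf K^{-1}\mathbf S_R^X(0,0)$ are at least $C_0^{-2}$. Let $\Theta_R$ be the largest one. Then $\log\Theta_R$ is bounded below and has bounded expectation, so $\Theta_R$ is bounded in probability. Finally, $\mathbf S_R^X(0,0)\le\Theta_R\mathbf K\le\Theta_RK_R^X[\Lambda]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-hardy}]
For $R>r$ put
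\[
\sigma_R=\sup_{D_r}S_R^X(z,z)^{1/2},\qquad\kappa_R=\sup_{D_r}K_R^X(z,z)^{1/2}.
\]
Both are finite, and $\kappa_R\to0$ almost surely by rigidity and Theorem \ref{thm-general}.

We work on the event of Lemma \ref{lem-compare}. Let $f\in\HH_R(X)$ with $|f|_R\le1$. The matrix inequality of the lemma says that there is $g\in H_R(X)$ with $\mathbf g(0)=\mathbf f(0)$ and $\|g\|_R\le\Theta_R^{1/2}$. Since $0\notin X$, the function $u=(f-g)/z$ belongs to $\HH_R(X)$. By \eqref{easy}, $|u|_R\le(1+C_0\Theta_R^{1/2})/\rho$. Evaluating $f=g+zu$ on $D_r$ and taking the supremum over $f$, we get
\[
\sigma_R\le\Theta_R^{1/2}\kappa_R+\frac r\rho\big(1+C_0\Theta_R^{1/2}\big)\sigma_R.
\]
Both the first term and the coefficient of $\sigma_R$ on the right tend to zero in probability. Hence so does $\sigma_R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-gauss}}

Let $A=\{x_1,\dots,x_n\}$ be any subset of $X\cap B$, and let $Y=X\setminus A$. Let $v_{a,R}$ be the orthogonal projection of $\ell_{x_a,R}$ onto $\HH_R(Y)\ominus\HH_R(X)$. By \eqref{easy} and rigidity, $|\ell_{x_a,R}|_R\to0$. Hence the Gram matrix of the $v_{a,R}$ tends to zero. The differences $\ell_{x_a,R}-v_{a,R}\in\HH_R(X)$ also have norms tending to zero. By Proposition \ref{prop-hardy}, $v_{a,R}\to\ell_{x_a}$ locally uniformly, in probability.

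Since $v_{a,R}(x_b)=\delta_{ab}$, identities \eqref{split} and \eqref{blockR} hold with $S_R^Y$, $S_R^X$, $v_{a,R}$ in place of $K_R^Y$, $K_R^X$, $\ell_{x_a,R}$. Both diagonal blocks in \eqref{blockR} tend to zero, and we obtain
\begin{equation}\label{final}
\frac{\det S_R^Y[\Lambda]}{\det S_R^Y[A]}\longrightarrow\big|\det[\Lambda_i(\ell_{x_a})]_{i,a=1}^n\big|^2\qquad\text{in probability,}
\end{equation}
uniformly over families $\Lambda$ of $n$ evaluations at points of $B$. For $A=X\cap B$, this and Corollary \ref{cor-rigid} prove item (i).

We prove item (ii) for all $Y=X\setminus A$ with $A\subset X\cap B$ and $n=|A|\ge q$, by induction on $n$. The columns of $W$ form a basis of the $\C[z]$-module generated by $\V(Y)$. Hence $\det W$ is determined by $Y$ up to a constant factor.

Let $n=q$, so that we may take $w_a=\ell_{x_a}$. By the interior estimates, \eqref{final} also holds for the family $\Lambda f=\mathbf f(z)$. Comparing the points $z$ and $0$ and using \eqref{detS}, we get
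\[
\Big|\frac{\det W(z)}{\det W(0)}\Big|^2=\lim_{R\to\infty}\prod_{y\in Y\cap D_R}\frac{|1-z/y|^2}{|1-\bar yz/\rho^2|^2}.
\]
It remains to remove the denominators. The function $\psi(y)=\chi_R(y)\log|1-\bar yz/\rho^2|$ has zero integral by the mean value property. It is $O(R^{-1})$, and its gradient inside $D_R$ is $O(R^{-2})$. Since $|K(x,y)|^2e^{-|x|^2-|y|^2}\le Ce^{-|x-y|^2/2}$, we have
\[
\Var\sum_{x\in X}\psi(x)=\frac12\iint|\psi(x)-\psi(y)|^2|K(x,y)|^2d\mu(x)d\mu(y)=O(R\cdot R^{-2}+R^2\cdot R^{-4}).
\]
The points of $A$ contribute $o(1)$. The product of the denominators thus tends to $1$ in probability.

Let $n>q$ and $x\in A$. Since $\ell_x(x)=1$, some weight does not vanish at $x$. Among such weights choose $w_j$ with the largest $n_j$, and put
\[
w_j'=(z-x)w_j,\qquad w_i'=w_i-\frac{w_i(x)}{w_j(x)}w_j\quad(i\ne j).
\]
The chains starting at these functions, of lengths $n_j-1$ and $n_i$ respectively, lie in $\V(Y)$ and vanish at $x$. They contain $n-1$ independent elements, so by \eqref{nested} they form a basis of $\V(Y\cup\{x\})$. None of them is empty, since $\mathcal J_1$ maps this space onto $\C^q$ by Lemma \ref{lem-jets}. Their first elements are thus a basis of the module generated by $\V(Y\cup\{x\})$, and $\det W'=(z-x)\det W$. The formula for $Y$ now follows from that for $Y\cup\{x\}$.\qed

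\end{document}
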